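\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[all]{xy}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Op}{\mathcal{O}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\vj}{\vec{\jmath}}
\newcommand{\germ}[1]{\langle #1\rangle}
\newcommand{\hofiber}{\operatorname{hofiber}}
\newcommand{\supp}{\operatorname{supp}}
\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator*{\colim}{colim}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\refS}[1]{Section~\ref{S:#1}}
\newcommand{\refT}[1]{Theorem~\ref{T:#1}}
\newcommand{\refC}[1]{Corollary~\ref{C:#1}}
\newcommand{\refP}[1]{Proposition~\ref{P:#1}}
\newcommand{\refL}[1]{Lemma~\ref{L:#1}}

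\begin{document}

\title[Homogeneous functors and sheaves]{Multivariable homogeneous functors and sheaves on symmetric products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Munson and Voli\'c showed that a homogeneous functor in multivariable manifold calculus is a space of sections, over a product of configuration spaces, which are prescribed near the fat diagonal. We give a short proof of this classification. The functor determines a homotopy sheaf on a product of symmetric products, and the theorem is the Mayer--Vietoris square of this sheaf along the diagonal. No results of single variable calculus are assumed. We also give a formal proof of their comparison of the single variable and multivariable Taylor towers, which needs neither the classification nor a basepoint.
\end{abstract}

\maketitle

\tableofcontents

\parskip=4pt
\parindent=0cm


\section{Introduction}\label{S:Intro}

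This paper gives a short proof of the classification of homogeneous functors in the \emph{multivariable manifold calculus} of Munson and Voli\'c \cite{MV}. Their theory extends that of Weiss \cite{W} to contravariant space-valued functors of a tuple $\vec U=(U_1,\dots,U_m)$, where $U_i$ is open in a manifold $P_i$. Such a functor has a Taylor approximation for each multidegree $\vj=(j_1,\dots,j_m)$, and the layers of the resulting tower are \emph{homogeneous}. The classification \cite[Theorem 5.19]{MV} says that if $E$ is homogeneous of degree $\vj$, then $E(\vec U)$ is a space of sections of a fibration over
$$
\binom{\vec U}{\vj}=\binom{U_1}{j_1}\times\cdots\times\binom{U_m}{j_m},
$$
with prescribed behavior where points collide. In the language of ordinary calculus, $E$ is a monomial: the base corresponds to $x_1^{j_1}\cdots x_m^{j_m}/j_1!\cdots j_m!$ and the fiber to the coefficient.

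The proof in \cite{MV} adapts Weiss' proof of the case $m=1$ \cite[Theorem 8.5]{W}. It builds the fibration first, and must then explain the condition at the diagonal. To do so, it studies germs of sections by means of regular neighborhoods, shows that they form polynomial functors of lower degree, and identifies these with Taylor approximations of the section functor. This in turn rests on the theorem that Taylor approximations are good and polynomial.

We avoid these steps by keeping the diagonal from the start. An open subset $W$ of the product of symmetric products $sp_{\vj}\vec P$ has a \emph{support}, the tuple of open sets swept out by its configurations. Let $\E$ be the sheafification of
$$
W\longmapsto E(\supp W).
$$
The proof consists of three observations.
\begin{enumerate}
\item The stalk of $\E$ at a configuration is the value of $E$ on small balls around its points. Hence $\E$ has contractible stalks on the fat diagonal, and away from the diagonal it is the sheaf of sections of a fibration.
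\item The canonical map $E(\vec U)\to\E(sp_{\vj}\vec U)$ is an equivalence.
\item The space $sp_{\vj}\vec U$ is covered by $\binom{\vec U}{\vj}$ and a neighborhood of the diagonal. As the neighborhood shrinks, the Mayer--Vietoris square for $\E$ becomes the statement of the theorem.
\end{enumerate}
Besides standard facts about homotopy limits and smooth manifolds, we quote two general results: presheaves can be sheafified, and locally constant sheaves on a manifold come from fibrations. The second replaces the construction of the fibration from a category of balls in \cite{W,MV}. Everything concerning polynomial functors or the diagonal is proved here.

Several ingredients are due to others. The handle induction in \refP{compare} and the pigeonhole argument in \refP{recover} are from \cite{W}. The construction closest to ours is that of Songhafouo Tsopm\'en\'e and Stanley \cite{ST2}, who move polynomial functors to a quotient of the symmetric product and back by taking supports and symmetric powers. They use Kan extension from a basis and the existing theory of polynomial functors, whereas we sheafify. Dyckerhoff, Heine, and Schneider \cite{DHS} obtain polynomial functors from sheaves on symmetric products by a different construction, and the general idea is also familiar from sheaves on the Ran space \cite[Section 5.5]{HA}. Single variable classifications with more general target categories are given in \cite{ST1} and by Arakawa \cite{A}. The latter work starts from a description of polynomial functors as Kan extensions, which it derives from a localization theorem of Ayala and Francis.

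Munson and Voli\'c apply their classification to express each single variable Taylor approximation as a homotopy limit of multivariable ones \cite[Theorem 6.1]{MV}, and they ask whether the classification can be avoided there. We show that it can, and that the comparison holds for every functor.

\subsection{Organization of the paper}

\

\textbullet\ \ \refS{Conventions} fixes notation.

\textbullet\ \ In \refS{Review}, we recall the definitions of multivariable calculus and prove a criterion for a natural transformation to be an equivalence (\refP{compare}).

\textbullet\ \ In \refS{Sheaves}, we state the two quoted results on sheaves and prove a vanishing lemma for germs along a closed set (\refL{vanish}).

\textbullet\ \ In \refS{Homogeneous}, we state the classification (\refT{class}) and carry out the three steps above.

\textbullet\ \ In \refS{Towers}, which can be read directly after \refS{Definitions}, we compare the two Taylor towers (\refT{towers}).


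\section{Conventions}\label{S:Conventions}

{\bf Sets:}

\textbullet\ \ We write $\underline m=\{1,\dots,m\}$ and $[k]=\{0,\dots,k\}$. Tuples of nonnegative integers are ordered entry by entry, and $\vec k<\vj$ means $\vec k\le\vj$ and $\vec k\ne\vj$. We put $|\vj|=\sum_i j_i$.

\textbullet\ \ $\mathcal P_0([\vj])$ is the poset of tuples $\vec S=(S_1,\dots,S_m)$ with $\emptyset\ne S_i\subset[j_i]$.

{\bf Spaces:}

\textbullet\ \ $P_1,\dots,P_m$ are smooth compact manifolds without boundary. A \emph{ball} in $P_i$ is an open subset diffeomorphic to a Euclidean space.

\textbullet\ \ $sp_kU=U^k/\Sigma_k$ is the symmetric product. Its \emph{fat diagonal} consists of the configurations with a repeated point, and the complement of the fat diagonal is $\binom Uk$. We put $sp_{\vj}\vec U=\prod_i sp_{j_i}U_i$.

\textbullet\ \ $\Delta\subset sp_{\vj}\vec P$ is the closed set of all $x=(x_1,\dots,x_m)$ for which some $x_i$ has a repeated point. Thus $sp_{\vj}\vec U-\Delta=\binom{\vec U}{\vj}$.

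{\bf Categories and functors:}

\textbullet\ \ $\Op(\vec U)$ is the poset of tuples of open sets $V_i\subset U_i$. Its subposet $\Op_{\vj}(\vec U)$ consists of the tuples in which each $V_i$ is a disjoint union of at most $j_i$ balls.

\textbullet\ \ Functors are contravariant and take values in fibrant simplicial sets. An \emph{equivalence} is a weak homotopy equivalence. As in \cite{W}, functors are \emph{naturally equivalent} if they are joined by a chain of natural transformations which are objectwise equivalences.

\textbullet\ \ All our colimits are filtered. They are therefore homotopy colimits, and they commute with finite homotopy limits.


\section{Review of multivariable manifold calculus}\label{S:Review}

We recall the definitions from \cite{MV} and prove the two facts about them that will be needed.

\subsection{Polynomial and homogeneous functors}\label{S:Definitions}

An inclusion of open sets is an \emph{isotopy equivalence} if it has an inverse up to isotopy of smooth embeddings. The only examples we use are inclusions between finite disjoint unions of balls which are bijective on components.

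\begin{defin}
A functor $F$ on $\Op(\vec P)$ is \emph{good} if
\begin{enumerate}
\item[(I)] it sends isotopy equivalences to equivalences, and
\item[(C)] $F(\bigcup_n\vec U_n)\to\holim_nF(\vec U_n)$ is an equivalence for every increasing sequence $\vec U_n$.
\end{enumerate}
A good functor is \emph{polynomial of degree $\le\vj$} if
\begin{enumerate}
\item[(P)] given $\vec U$ and, for each $i$, pairwise disjoint closed subsets $A^i_0,\dots,A^i_{j_i}$ of $U_i$ (possibly empty), the map
$$
F(\vec U)\longrightarrow\holim_{\vec S\in\mathcal P_0([\vj])}F(\vec U_{\vec S})
$$
is an equivalence, where $\vec U_{\vec S}$ has entries $U_i-\bigcup_{s\in S_i}A^i_s$.
\end{enumerate}
\end{defin}

\begin{defin}
The \emph{Taylor approximations} of $F$ are $T_{\vj}F(\vec U)=\holim_{\Op_{\vj}(\vec U)}F$. A functor $E$ is \emph{homogeneous of degree $\vj$} if it is polynomial of degree $\le\vj$ and $\holim_{\vec k<\vj}T_{\vec k}E(\vec U)$ is contractible for every $\vec U$.
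\end{defin}

\begin{lemma}\label{L:small}
If $E$ is homogeneous of degree $\vj$ and $\vec V\in\Op_{\vec k}(\vec P)$ for some $\vec k<\vj$, then $E(\vec V)$ is contractible.
\end{lemma}

\begin{proof}
Since $\vec V$ is final in $\Op_{\vec k}(\vec V)$, the map $E(\vec V)\to T_{\vec k}E(\vec V)$ is an equivalence. It factors through the contractible space $\holim_{\vec l<\vj}T_{\vec l}E(\vec V)$.
\end{proof}

\subsection{Comparing polynomial functors}

The next proof is Weiss' argument for \cite[Theorem 5.1]{W}. We include it because it matters to us that condition (I) is not needed.

\begin{prop}\label{P:compare}
Let $F\to G$ be a natural transformation of functors satisfying {\rm (C)} and {\rm (P)}. If it is an equivalence on $\Op_{\vj}(\vec P)$, then it is an equivalence on $\Op(\vec P)$.
\end{prop}

\begin{proof}
Say that $\vec U$ has \emph{index $\le q$} if each $U_i$ is diffeomorphic to the interior of a compact manifold built from handles of index at most $q$. Every tuple is an increasing union of tuples of this kind, so by (C) it suffices to treat these. We induct on $q$. By (P), the map is an equivalence at $\vec U$ if, for some choice of the $A^i_s$, it is one at every $\vec U_{\vec S}$.

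If $q=0$, each $U_i$ is a finite disjoint union of balls. Either $\vec U\in\Op_{\vj}(\vec P)$, or some $U_i$ has more than $j_i$ components. In the second case, let $A^i_0,\dots,A^i_{j_i}$ be distinct components of $U_i$, and take the closed sets in the other variables to be empty. Every $\vec U_{\vec S}$ has fewer components than $\vec U$, so induction on the number of components applies.

If $q>0$, arrange that the $q$-handles $D^q\times D^{n-q}$ are disjoint and attached last. Choose distinct points $a_0,a_1,\dots$ in the interior of $D^q$, and let $A^i_s$ be the part of $U_i$ lying in the cocores $\{a_s\}\times D^{n-q}$ of its $q$-handles. Up to diffeomorphism of interiors, deleting $r\ge1$ of these sets replaces the factor $D^q$ of each $q$-handle by a disk with $r$ holes. Such a disk is a collar on $\partial D^q$ with $r-1$ handles of index $q-1$ attached. So every $\vec U_{\vec S}$ has index $\le q-1$.
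\end{proof}


\section{Homotopy sheaves}\label{S:Sheaves}

In this section $Y$ is a locally compact subspace of a Euclidean space. Open subsets of $sp_{\vj}\vec P$ are of this kind: embed each $P_i$ in some $\R^d$ and use symmetric polynomials as coordinates.

\subsection{Sheaves and fibrations}

A \emph{presheaf} is a functor $\F$ on the open subsets of $Y$. It is a \emph{sheaf} if, whenever $W=\bigcup_\alpha W_\alpha$, the map
$$
\F(W)\longrightarrow\holim_S\F\Big(\bigcap_{\alpha\in S}W_\alpha\Big)
$$
is an equivalence, where $S$ runs over the finite nonempty sets of indices. In particular, $\F(\emptyset)$ is contractible, disjoint unions go to products, increasing unions go to homotopy limits, and a cover by two open sets gives a homotopy cartesian \emph{Mayer--Vietoris square}.

For a closed set $A\subset Y$, the space of \emph{germs along $A$} is
$$
\F\germ A=\colim_{Q\supset A}\F(Q),
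$$
where $Q$ runs over the open neighborhoods of $A$. If $A$ is a point $x$, this is the \emph{stalk} $\F\germ x$. Here are the two results we quote.

\begin{prop}[{\cite[Section 6.2.2]{HTT}}]\label{P:sheafify}
Every presheaf maps to a sheaf, its \emph{sheafification}, by a map which is an equivalence on stalks. In the homotopy category of presheaves, every map from the given presheaf to a sheaf factors through this one.
\end{prop}

A sheaf is \emph{constant} if it is equivalent to the sheafification of a constant presheaf, and \emph{locally constant} if it is constant on each member of an open cover. Such sheaves are described by the homotopical form of covering space theory; see also \cite{Sh,To}.

\begin{thm}[{\cite[Theorem A.4.19]{HA}}]\label{T:monodromy}
A locally constant sheaf on a manifold $Y$ is naturally equivalent to the sheaf $W\mapsto\Gamma(W,Z;p)$ of sections of a fibration $p\colon Z\to Y$.
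\end{thm}

Since manifolds have the homotopy type of CW complexes, such a sheaf sends every inclusion of open sets which is a weak homotopy equivalence to an equivalence.

\subsection{Germs along a closed set}

The following lemma also follows from general results in \cite[Chapter 7]{HTT}. We prove it directly by bisection, as in the classical proof of the Jordan--Brouwer theorem \cite[Proposition 2B.1]{H}.

\begin{lemma}\label{L:vanish}
Let $\F$ be a sheaf on $Y$ and let $A\subset Y$ be closed. If $\F\germ x$ is contractible for all $x\in A$, then $\F\germ A$ is contractible.
\end{lemma}

\begin{proof}
For closed sets $A'$ and $A''$, take the colimit of the Mayer--Vietoris squares of neighborhoods $Q'\supset A'$ and $Q''\supset A''$. By normality, the sets $Q'\cap Q''$ are cofinal among neighborhoods of $A'\cap A''$. Hence
\begin{equation}\label{E:split}
\F\germ{A'\cup A''}\simeq\F\germ{A'}\times\F\germ{A''}\quad\text{if $\F\germ{A'\cap A''}$ is contractible.}
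\end{equation}
By a \emph{sphere} we mean the boundary of a simplex, including the empty boundary of a vertex. A space is contractible exactly when every map of a sphere into it is \emph{null}, that is, extends over the simplex.

Suppose first that $A$ is compact. We induct on the number $r$ of coordinate functions which are not constant on $A$. If $r=0$, then $A$ is a point or empty. Otherwise, suppose that a map $f$ from a sphere to $\F\germ A$ is not null. Cut $A$ into two closed halves along a level set of one of the $r$ coordinates. The inductive hypothesis applies to their intersection, so by \eqref{E:split} the restriction of $f$ to one half is not null. Repeating this, we obtain nested nonempty compact sets $A_n$, shrinking to a point $x\in A$, on none of which $f$ is null. This is impossible, since $\colim_n\F\germ{A_n}=\F\germ x$ is contractible.

Next suppose that $A$ is a union of compact sets $K_n$ with pairwise disjoint neighborhoods. A map from a sphere to $\F\germ A$ comes from some $\F(\coprod_nQ_n)\simeq\prod_n\F(Q_n)$, where $Q_n\supset K_n$. By the compact case, it becomes null after each $Q_n$ is shrunk.

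In general, choose a proper function $\rho\colon Y\to[0,\infty)$. Let $A'$ and $A''$ be the unions of the sets $A\cap\rho^{-1}[n,n+1]$ over even and odd $n$ respectively. The previous case covers $A'$, $A''$, and $A'\cap A''$, so \eqref{E:split} finishes the proof.
\end{proof}

\begin{cor}\label{C:stalks}
A map of sheaves $\F\to\F'$ on $Y$ which is an equivalence on stalks is an equivalence.
\end{cor}

\begin{proof}
Given a point of $\F'(W)$, the homotopy fibers over its restrictions form a sheaf on $W$ with contractible stalks. Apply \refL{vanish} to the closed subset $W$ of $W$.
\end{proof}


\section{Multivariable homogeneous functors}\label{S:Homogeneous}

We state the classification in \refS{Sections}, construct the sheaf $\E$ in \refS{TheSheaf}, and finish the proof in \refS{Classification}. Throughout, $E$ is a homogeneous functor of degree $\vj$.

\subsection{Spaces of sections}\label{S:Sections}

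Let $\vec N=(N_1,\dots,N_m)$ run over the tuples in which $N_i$ is an open neighborhood of the fat diagonal in $sp_{j_i}U_i$. For $\emptyset\ne R\subset\underline m$, put
$$
Q_i=\{x\in sp_{\vj}\vec U\mid x_i\in N_i\},\qquad Q_R=\bigcap_{i\in R}Q_i,\qquad Q=\bigcup_{i=1}^mQ_i.
$$
Given a fibration $p\colon Z\to\binom{\vec P}{\vj}$, define
$$
\Gamma\bigg(\partial_R\binom{\vec U}{\vj},Z;p\bigg)=\colim_{\vec N}\Gamma(Q_R-\Delta,Z;p).
$$
This is a functor of $\vec U$ and $R$. A \emph{section near the fat diagonal} is a section over $Q-\Delta$ for $\vec U=\vec P$ and some $\vec N$. It gives compatible basepoints in all of these spaces.

\begin{thm}[{\cite[Theorem 5.19]{MV}}]\label{T:class}
Let $E$ be homogeneous of degree $\vj$. There exist a fibration $p\colon Z\to\binom{\vec P}{\vj}$, a section $s$ near the fat diagonal, and an equivalence, natural in $\vec U\in\Op(\vec P)$,
$$
E(\vec U)\simeq\hofiber_s\Bigg(\Gamma\bigg(\binom{\vec U}{\vj},Z;p\bigg)\longrightarrow\holim_{R\ne\emptyset}\Gamma\bigg(\partial_R\binom{\vec U}{\vj},Z;p\bigg)\Bigg).
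$$
The fiber of $p$ over $x$ is equivalent to $E(\vec V)$, where $\vec V$ is a tubular neighborhood of $x$. If $E$ is based, then $s$ can be taken to be a global section.
\end{thm}

\begin{rem}
We take $N_i$ in $sp_{j_i}U_i$, as in \cite[Section 3.5]{MV}. In \cite[Definition 5.3]{MV} one finds $sp_{j_i}P_i$ instead, but this has to be read as above for the germs to be isotopy invariant. Indeed, let $U$ be a circle minus two points. Every neighborhood of the diagonal in $sp_2S^1$ contains configurations with one point in each arc of $U$, and this ceases to be true when the arcs are shortened.
\end{rem}

\subsection{The sheaf associated to a homogeneous functor}\label{S:TheSheaf}

For an open set $W\subset sp_{\vj}\vec P$, let $\supp W$ be the tuple whose $i^{th}$ entry consists of all points of $P_i$ occurring in some configuration in $W$. These entries are open, because the coordinate projections of $\prod_iP_i^{j_i}$ are open maps.

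\begin{defin}
Let $\E$ be the sheafification of the presheaf $W\mapsto E(\supp W)$ on $sp_{\vj}\vec P$.
\end{defin}

Suppose each entry of $\vec V$ is a finite disjoint union of balls. The components of $sp_{\vj}\vec V$ will be called \emph{basic sets}. Each has the form
$$
B=\prod_\alpha sp_{a_\alpha}V_\alpha,
$$
where $V_\alpha$ runs over the balls of $\vec V$ and $a_\alpha$ is the number of points in $V_\alpha$, counted with multiplicity. The support of $B$ consists of the balls with $a_\alpha>0$. If some $a_\alpha\ge2$, then $B$ meets $\Delta$. Otherwise $B$ misses $\Delta$ and is a product of balls.

Say that $B$ is \emph{centered at} $x\in B$ if each ball of $\supp B$ contains just one of the distinct points of $x$. The basic sets centered at $x$ form a neighborhood basis, and an inclusion between two of them induces an isotopy equivalence of supports. By (I) and \refP{sheafify}, we therefore have
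\begin{equation}\label{E:stalk}
E(\supp B)\stackrel{\simeq}{\longrightarrow}\E\germ x\qquad\text{if $B$ is centered at $x$.}
\end{equation}

\begin{lemma}\label{L:local}\
\begin{enumerate}
\item The stalks of $\E$ at points of $\Delta$ are contractible.
\item The restriction of $\E$ to $\binom{\vec P}{\vj}$ is naturally equivalent to the sheaf of sections of a fibration $p\colon Z\to\binom{\vec P}{\vj}$.
\item If a basic set $B$ misses $\Delta$, then $E(\supp B)\to\E(B)$ is an equivalence, and these spaces are equivalent to $p^{-1}(x)$ for any $x\in B$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $B$ is centered at $x\in\Delta$, then $\supp B\in\Op_{\vec k}(\vec P)$ for some $\vec k<\vj$. So (1) follows from \eqref{E:stalk} and \refL{small}.

A basic set $B$ missing $\Delta$ is centered at each of its points. By \eqref{E:stalk}, the map from the constant presheaf $E(\supp B)$ to $\E|_B$ is an equivalence on stalks. Hence $\E|_B$ is a constant sheaf by \refP{sheafify} and \refC{stalks}, and \refT{monodromy} gives (2).

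Basic sets missing $\Delta$ are contractible, so (2) implies that $\E(B)\to\E\germ x$ is an equivalence and that $\E(B)\simeq p^{-1}(x)$. Together with \eqref{E:stalk}, this gives (3).
\end{proof}

The remaining basic sets contribute nothing. It costs no more to prove this one variable at a time.

\begin{lemma}\label{L:cone}
Let $B_i\subset sp_{j_i}P_i$ be a basic set which meets the fat diagonal, and let $O$ be any open subset of $\prod_{l\ne i}sp_{j_l}P_l$. Then $\E(B_i\times O)$ is contractible. In particular, $\E(B)$ is contractible for every basic set $B$ meeting $\Delta$.
\end{lemma}

\begin{proof}
Put $W=B_i\times O$. Identify each ball of $\supp B_i$ with a Euclidean space, and let $t\in[0,1]$ act on $W$ by scalar multiplication in these balls. The action preserves $W\cap\Delta$, and it preserves $W-\Delta$ when $t>0$. Since one of the balls holds at least two points, $0\cdot W\subset\Delta$.

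Every open neighborhood $N$ of $W\cap\Delta$ in $W$ contains an invariant one, namely $\{x\mid[0,1]\cdot x\subset N\}$. If $N$ is invariant, then $N-\Delta\to W-\Delta$ is a weak homotopy equivalence, because scaling down to a small $t>0$ pushes any compact subset of $W-\Delta$ into $N-\Delta$ while preserving $N-\Delta$. By \refL{local}(2), $\E(W-\Delta)\to\E(N-\Delta)$ is then an equivalence. The Mayer--Vietoris square of $W=(W-\Delta)\cup N$ shows that $\E(W)\to\E(N)$ is one as well.

Passing to the colimit over invariant $N$, we find that $\E(W)$ is equivalent to the space of germs of $\E|_W$ along $W\cap\Delta$. This is contractible by Lemmas~\ref{L:local}(1) and~\ref{L:vanish}.
\end{proof}

\subsection{Classification of homogeneous functors}\label{S:Classification}

Since $\supp(sp_{\vj}\vec U)\subset\vec U$, restriction followed by sheafification gives a natural map $E(\vec U)\to\E(sp_{\vj}\vec U)$.

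\begin{prop}\label{P:recover}
The map $E(\vec U)\to\E(sp_{\vj}\vec U)$ is an equivalence for all $\vec U$.
\end{prop}

\begin{proof}
We apply \refP{compare}. The target satisfies (C) because $sp_{\vj}$ preserves increasing unions. For (P), note that $j_i$ points cannot meet $j_i+1$ disjoint sets. So the sets $sp_{j_i}(U_i-A^i_s)$ cover $sp_{j_i}U_i$, and their intersection over $s\in S_i$ is $sp_{j_i}(U_i-\bigcup_{s\in S_i}A^i_s)$. Applying the sheaf condition in each variable in turn yields (P).

Now let $\vec V\in\Op_{\vj}(\vec P)$. Then $\E(sp_{\vj}\vec V)$ is the product of the spaces $\E(B)$ over the components $B$ of $sp_{\vj}\vec V$. By \refL{cone}, we may discard the components which meet $\Delta$. If some $V_i$ has fewer than $j_i$ balls, no component remains, and $E(\vec V)$ is contractible too by \refL{small}. Otherwise exactly one component remains. Its support is $\vec V$, and \refL{local}(3) applies.
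\end{proof}

\begin{proof}[Proof of \refT{class}]
Let $p$ be the fibration from \refL{local}, whose fibers are as claimed. For each $\vec N$, the open sets $\binom{\vec U}{\vj}$ and $Q$ cover $sp_{\vj}\vec U$. The colimit of their Mayer--Vietoris squares is a homotopy cartesian square, natural in $\vec U$:
$$
\xymatrix{
\E(sp_{\vj}\vec U)\ar[r]\ar[d] & \E\big(sp_{\vj}\vec U-\Delta\big)\ar[d]\\
\colim_{\vec N}\E(Q)\ar[r] & \colim_{\vec N}\E(Q-\Delta).
}
$$
The upper left corner is equivalent to $E(\vec U)$ by \refP{recover}. Since the $Q_i$ form a finite cover of $Q$, the bottom row is equivalent to
$$
\holim_{R\ne\emptyset}\ \colim_{\vec N}\E(Q_R)\longrightarrow\holim_{R\ne\emptyset}\ \colim_{\vec N}\E(Q_R-\Delta).
$$
By \refL{local}(2), the right column is thus the map in the statement of the theorem.

We claim that the lower left corner is contractible. Given $R$, choose $i\in R$ and fix the $N_l$ with $l\ne i$, so that $Q_R=N_i\times O$ for a fixed open set $O$. The sheaf $W\mapsto\E(W\times O)$ on $sp_{j_i}U_i$ has contractible stalks along the fat diagonal by \refL{cone}. Hence $\colim_{N_i}\E(Q_R)$ is contractible by \refL{vanish}. It remains so after taking the colimit over the other $N_l$ and the homotopy limit over $R$, which proves the claim.

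Finally, choose a point of the lower left corner for $\vec U=\vec P$. If $E$ is based, use the image of the basepoint of $E(\vec P)$. By restriction, this point bases the bottom row for every $\vec U$. Its image in the lower right corner corresponds to a section $s$ near the fat diagonal, which in the based case is the restriction of a global section. The square now identifies $E(\vec U)$, naturally in $\vec U$, with the homotopy fiber of the right column over $s$.
\end{proof}


\section{Comparison of the single variable and multivariable Taylor towers}\label{S:Towers}

Let $\Op_k(\vec U)=\bigcup_{|\vj|\le k}\Op_{\vj}(\vec U)$ be the poset of disjoint unions of at most $k$ balls in $\coprod_iU_i$. The single variable Taylor approximation is $T_kF(\vec U)=\holim_{\Op_k(\vec U)}F$. The following is \cite[Theorem 6.1]{MV}, without the assumptions that $F$ is good and based. The proof uses only the transitivity of homotopy right Kan extensions \cite[Section 4.3.2]{HTT}.

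\begin{thm}\label{T:towers}
For every functor $F$ on $\Op(\vec P)$ and every $k\ge0$, the canonical map
$$
T_kF\longrightarrow\holim_{|\vj|\le k}T_{\vj}F
$$
is an equivalence.
\end{thm}

\begin{proof}
For $|\vj|\le k$, the functor $T_{\vj}F$ is a homotopy right Kan extension from a full subposet of $\Op_k(\vec P)$. By transitivity, it is the Kan extension of its own restriction to $\Op_k(\vec P)$. The same is then true of $\holim_{|\vj|\le k}T_{\vj}F$, and it is also true of $T_kF$. So it suffices to check the map at $\vec V\in\Op_k(\vec P)$.

Let $a_i$ be the number of balls in $V_i$, so that $|\vec a|\le k$. For every $\vj$, the map
$$
T_{\vj}F(\vec V)\longrightarrow T_{\min\{\vj,\vec a\}}F(\vec V)
$$
is an equivalence. To see this, write both sides as iterated homotopy limits, one for each variable. If $j_i\le a_i$, the two $i^{th}$ indexing posets are equal, and otherwise both have $V_i$ as a final object.

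Since $\min\{\vj,\vec a\}$ is the largest tuple below both $\vj$ and $\vec a$, this says that the diagram $\vj\mapsto T_{\vj}F(\vec V)$ is the homotopy right Kan extension of its restriction to $\{\vj\le\vec a\}$. Hence the projections
$$
\holim_{|\vj|\le k}T_{\vj}F(\vec V)\longrightarrow\holim_{\vj\le\vec a}T_{\vj}F(\vec V)\longrightarrow T_{\vec a}F(\vec V)
$$
are equivalences. So is $T_kF(\vec V)\to T_{\vec a}F(\vec V)$, because $\vec V$ is final in both indexing posets. The theorem follows.
\end{proof}


\end{document}
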